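\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcounter{statement}
\newtheorem{conjecture}[statement]{Conjecture}
\newtheorem{corollary}[statement]{Corollary}
\newtheorem{definition}[statement]{Definition}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{remark}[statement]{Remark}
\newtheorem{theorem}[statement]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Out}{\textnormal{Out}}
\newcommand{\Gl}{\textnormal{GL}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Mc}{\textnormal{Mc}}
\newcommand{\Stab}{\textnormal{Stab}}
\newcommand{\CK}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\step}[2]{\smallskip\textbf{Step #1:} \textit{#2}\smallskip}

\title[CSP for relatively hyperbolic groups]{Congruence subgroup property for automorphisms of one-ended relatively hyperbolic groups}
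\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a one-ended group which is linear over $\Z$, hyperbolic relative to virtually polycyclic subgroups, and has a non-trivial JSJ decomposition. We prove that the congruence kernel of $\Out(G)$ is the direct product of the congruence kernels of the surface vertices and the parabolic vertices. For one-ended torsion-free cubulated hyperbolic groups this reduces the congruence subgroup problem exactly to mapping class groups, and solves it when the surfaces involved are orientable of genus at most two. For limit groups there is one further obstruction, the congruence kernel of $\Gl_2\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a finitely generated group $G$ act on each of its finite characteristic quotients. The kernels of the resulting maps between (outer) automorphism groups are the \emph{principal congruence subgroups}, and the \emph{Congruence Subgroup Property (CSP)} holds when every finite-index subgroup contains one of them.

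For $G=\Z^n$ this is a classical question. The property holds for $n\neq2$ \cite{BLS,Men}, whereas for $n=2$ its failure is measured by the free profinite group $\wh F_\omega$ of countable rank \cite{Mel}. For nilpotent $G$ the question reduces to the action on the abelianisation \cite{BEL,Klu}. Mapping class groups of orientable hyperbolic surfaces of finite type have CSP in genus 0, 1 and 2, by the work of Diaz--Donagi--Harbater \cite{DDH}, Asada \cite{Asa} and Boggi \cite{Bog}. The remaining cases form a well-known problem of Ivanov \cite{Iva}.
\begin{conjecture}\label{conj:Ivanov}
Mapping class groups of orientable finite-type surfaces of genus at least 3 have CSP.
\end{conjecture}
Wilton and Sisto \cite{WS} deduced Conjecture \ref{conj:Ivanov} from residual finiteness of all hyperbolic groups, but that hypothesis has since been disproved \cite{OAI}. We do not prove any new case of Conjecture \ref{conj:Ivanov}. Instead we pass from surface groups to one-ended hyperbolic and relatively hyperbolic groups, and determine which new obstructions to CSP appear. The answer is best expressed through the following invariant.
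\begin{definition}
The \emph{congruence kernel} of a subgroup $\Lambda\leq\Out(G)$ is
\[
\CK(\Lambda)=\ker\big(\wh\Lambda\to\Out(\wh G)\big),
\]
where hats denote profinite completions. For $\Lambda\leq\Aut(G)$ we use $\Aut(\wh G)$ instead.
\end{definition}
Thus $\Lambda$ has CSP if and only if $\CK(\Lambda)$ is trivial.

We prove two theorems. Theorem \ref{thm:jsj} computes $\CK(\Out(G))$ from the JSJ decomposition of $G$. It is deduced from Theorem \ref{thm:gluing}, which describes how congruence kernels behave in a graph of groups.

\subsection{Relatively hyperbolic groups}

Let $G$ be one-ended and hyperbolic relative to virtually polycyclic subgroups. It has a canonical JSJ decomposition \cite{GL}, which we recall in Section \ref{sec:jsj}. Each vertex of this graph of groups is rigid, virtually cyclic, parabolic, or of surface type. For a vertex $u$ with group $G_u$, write
\[
\Mc_u\leq\Out(G_u)
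\]
for the group of classes that act on each incident edge group as conjugation by an element of $G_u$. At a torsion-free surface vertex this is the mapping class group of the surface, with every boundary curve preserved together with its orientation.

\begin{theorem}\label{thm:jsj}
Let $G\leq\Gl_d\Z$ be one-ended and hyperbolic relative to virtually polycyclic subgroups. If the JSJ decomposition of $G$ has at least one edge, then
\[
\CK(\Aut(G))\ \cong\ \CK(\Out(G))\ \cong\ \prod_u\CK(\Mc_u),
\]
where $u$ ranges over the surface vertices and the parabolic vertices.
\end{theorem}

Torsion is allowed, and no conjugacy or subgroup separability is assumed. The rigid vertices contribute nothing, and neither do the twists around edges. The closest earlier results are the descriptions of the discrete group $\Out(G)$ by Levitt \cite{Lev} and Guirardel--Levitt \cite{GL}, and the theorems of Levitt--Minasyan \cite{LM} on its residual finiteness.

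Cubulated hyperbolic groups are virtually special \cite{Agol}, hence linear over $\Z$ \cite{HW}. For them Theorem \ref{thm:jsj} says that surfaces are the only possible source of non-congruence subgroups. We regard a closed surface group as a single surface vertex.
\begin{corollary}\label{cor:cubulated}
Let $G$ be a one-ended, torsion-free, cubulated hyperbolic group. Then $\Out(G)$ has CSP if and only if the mapping class groups of all its surface vertices do. In particular, $\Out(G)$ has CSP if these surfaces are orientable of genus at most 2.
\end{corollary}

Abelian parabolic subgroups bring in exactly one further obstruction. Define the \emph{corank} of a free abelian vertex group as the rank of its quotient by the incident edge groups.
\begin{corollary}\label{cor:toral}
In Theorem \ref{thm:jsj}, suppose that $G$ is torsion-free and its parabolic subgroups are abelian. Let $s$ be the number of abelian vertices of corank 2. Then
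\[
\CK(\Out(G))\ \cong\ \big(\wh F_\omega\big)^s\times\prod_{u\textnormal{ surface}}\CK(\Mc_u).
\]
\end{corollary}
Limit groups are hyperbolic relative to abelian subgroups \cite{Dah} and virtually special \cite{Wise}, so Corollary \ref{cor:toral} applies to the one-ended ones with non-trivial JSJ decomposition. When the parabolic subgroups are nilpotent, their factors in Theorem \ref{thm:jsj} can be studied using \cite{BEL,Klu}.

\begin{remark}
The linearity hypothesis cannot simply be removed. By \cite{OAI} and Grushko's theorem, some one-ended torsion-free hyperbolic group $R$ has an element $c\neq1$ which dies in every finite quotient. The double $G$ of $R$ along the maximal cyclic subgroup containing $c$ is one-ended and hyperbolic \cite{BF}. The Dehn twist by $c$ is not inner, but it acts trivially on $\wh G$. Since $\Out(G)$ is residually finite \cite{LM}, this twist is a non-trivial element of $\CK(\Out(G))$.
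\end{remark}

\subsection{Graphs of groups}

The second theorem needs no hyperbolicity.
\begin{definition}\label{def:admissible}
A cocompact action of a finitely generated group $G$ on a tree $T$ with at least one edge is \emph{admissible} if the following hold.
\begin{enumerate}
\item Every edge joins an \emph{elementary} vertex, whose stabiliser is virtually polycyclic, to a \emph{non-elementary} vertex, whose stabiliser is not virtually solvable.
\item No elementary vertex has valence one.
\item Edge stabilisers are infinite, and their centralisers in $G$ are virtually polycyclic.
\end{enumerate}
\end{definition}
Let $\Out(G,T)\leq\Out(G)$ be the subgroup preserving $T$. Let $\Out^1(G,T)$ consist of those of its elements which, for every edge of $T$, have a representative fixing that edge and fixing its stabiliser pointwise. Restriction to the vertex groups gives a surjection
\[
\Out^1(G,T)\to\prod_u\Mc_u,
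\]
where $u$ ranges over the vertices of $G\backslash T$ (see Subsection \ref{ssec:groupoid}).

\begin{theorem}\label{thm:gluing}
Let $G\leq\Gl_d\Z$ act admissibly on $T$. Choose subgroups $\Lambda_u\leq\Mc_u$, and let $\Lambda\leq\Out^1(G,T)$ be the preimage of $\prod_u\Lambda_u$. Then restriction maps $\CK(\Lambda)$ isomorphically onto a product $\prod_uD_u$ of closed subgroups $D_u\leq\CK(\Lambda_u)$. Moreover,
\begin{enumerate}
\item $D_u$ is trivial if $\Lambda_u$ is finite;
\item $D_u=\CK(\Lambda_u)$ if $G_u$ is virtually free or virtually polycyclic.
\end{enumerate}
\end{theorem}

This gives a criterion for subgroups which need not be products.
\begin{corollary}\label{cor:subgroups}
With $G$ and $T$ as in Theorem \ref{thm:gluing}, let $\Delta\leq\Out^1(G,T)$ have image $\Delta'$ in $\prod_u\Mc_u$. If $\wh{\Delta'}\to\prod_u\Out(\wh G_u)$ is injective, then $\Delta$ has CSP.
\end{corollary}
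When $G$ is a surface group, $T$ is the subdivided tree dual to a multicurve, and $\Delta$ is a product of subsurface groups, this is the gluing theorem of Klukowski \cite{Klu}, which was our starting point. The proof there uses virtual retractions onto subsurfaces. We use the action on a profinite tree instead, as Wilton and Zalesskii \cite{WZ} do for 3-manifold groups.

\subsection{Outline}

Section \ref{sec:orbits} contains a lemma on orbits of polycyclic groups, through which linearity controls the twists. In Section \ref{sec:background} we set up the profinite tree, and a groupoid whose automorphisms split as a direct product over the vertices. Theorem \ref{thm:gluing} is proved in Section \ref{sec:gluing}, and Theorem \ref{thm:jsj} in Section \ref{sec:jsj}. Section \ref{sec:example} works out a family of limit groups.

\section{An orbit lemma for polycyclic groups}\label{sec:orbits}

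A bar denotes closure in a profinite completion. We use freely that profinite completion is right exact and commutes with finite direct products, and that $\wh{W\rtimes A}=\wh W\rtimes\wh A$ when $W$ is finitely generated.

We need three facts about a virtually polycyclic group $P$.
\begin{itemize}
\item[(P1)] Every subgroup of $P$ is closed and inherits its full profinite topology. If $P\leq\Gl_d\Z$, then $\wh P\to\Gl_d\wh\Z$ is injective \cite[Chapters 1 and 4]{Seg}.
\item[(P2)] Two elements of $P$ which are conjugate in $\wh P$ are conjugate in $P$ \cite[Chapter 4]{Seg}.
\item[(P3)] For $B\leq P$, the centraliser of $B$ in $\wh P$ is the closure of its centraliser in $P$ \cite[Proposition 3.3]{RSZ}.
\end{itemize}
By (P1), if $P\leq G\leq\Gl_d\Z$ then the closure of $P$ in $\wh G$ is $\wh P$. The next lemma is a standard consequence of (P2) and (P3).

\begin{lemma}\label{lmm:orbit}
Let a virtually polycyclic group $A$ act linearly on $W=\Z^n$. Suppose that $x,y\in W$ and $\gamma\in\wh A$ satisfy $\gamma x=y$ in $\wh W$. Then there is $a\in A$ such that $ax=y$ and $a^{-1}\gamma\in\overline{\Stab_A(x)}$.
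\end{lemma}
\begin{proof}
The group $P=W\rtimes A$ is virtually polycyclic, and $x,y$ are conjugate in $\wh P$. By (P2) they are conjugate in $P$, so $ax=y$ for some $a\in A$. The element $a^{-1}\gamma$ centralises $x$. By (P3) it lies in the closure of $W\rtimes\Stab_A(x)$, and we project to $\wh A$.
\end{proof}

\section{Background on trees and groupoids}\label{sec:background}

Throughout this section and the next, $G\leq\Gl_d\Z$ acts admissibly on $T$. In particular $G$ is residually finite. Let $X=G\backslash T$, let $E$ be its set of edges, and let $E_u$ be the set of edges at a vertex $u$. The graph $X$ is bipartite, so it has no loops. For each $e\in E$ fix a lift $\tilde e$ in $T$, with stabiliser $G_e$. For $e\in E_u$, let $\tilde e_u$ be the endpoint of $\tilde e$ lying over $u$. The vertex groups are finitely generated, because $G$ and the edge groups are.

\subsection{The profinite tree}

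Define
\[
\wh T=\varprojlim_N\ N\backslash T,
\]
where $N$ ranges over the characteristic finite-index subgroups of $G$. The group $\wh G$ acts on $\wh T$ with quotient $X$. The vertices over $u$ form the coset space $\wh G/\overline{G}_u$, and the edges over $e$ form $\wh G/\overline G_e$.

This is a profinite tree in the sense of \cite{ZM,Rib}: it is connected, and $\varprojlim H_1(N\backslash T;\Z/n)=0$ for every $n$. Indeed, $N$ surjects onto $\pi_1(N\backslash T)$. So if $N'$ lies in the kernel of $N\to H_1(N\backslash T;\Z/n)$, then the map $H_1(N'\backslash T;\Z/n)\to H_1(N\backslash T;\Z/n)$ is zero.

Consequently $\wh T$ contains no circuits. Also, the fixed set of a closed subgroup of $\wh G$ is empty or a profinite subtree \cite[Theorem 4.1.5]{Rib}, so a closed subgroup which fixes two distinct vertices fixes an edge.

\begin{lemma}\label{lmm:rigid}
Let $(H,S)$ be either $(G,T)$ or $(\wh G,\wh T)$. The only automorphism of the graph $S$ which commutes with $H$ is the identity.
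\end{lemma}
\begin{proof}
Let $h$ be such an automorphism, and let $x$ be a vertex lying over a non-elementary vertex of $X$. The stabiliser of $x$ fixes $h(x)$. It is not virtually solvable, while edge stabilisers are, so it fixes no edge. Hence $h(x)=x$.

Let $\varepsilon$ be an edge, with elementary endpoint $y$. There is a second edge $\varepsilon'$ at $y$. For $T$ this is part of Definition \ref{def:admissible}. For $\wh T$, either the image $w$ of $y$ has two edges in $X$, or it has a single edge $e$ with $G_e\neq G_w$, and then $\overline G_e\neq\overline G_w$ by (P1).

The edges $\varepsilon,\varepsilon'$ form a reduced path between non-elementary vertices. Its image under $h$ is a reduced path with the same endpoints. There are no circuits, so $h(\varepsilon)=\varepsilon$.
\end{proof}

Let $\Aut(G,T)$ be the group of those $\alpha\in\Aut(G)$ for which $T$ has an $\alpha$-equivariant automorphism. By Lemma \ref{lmm:rigid} that automorphism is unique, so $\Aut(G,T)$ acts on $T$, and conjugation by $g$ acts as $g$. It therefore acts on the finite graphs $N\backslash T$, and its profinite completion acts on $\wh T$.

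\begin{corollary}\label{cor:inner}
If an element $\varphi$ of the profinite completion of $\Aut(G,T)$ acts on $\wh G$ as conjugation by $\gamma\in\wh G$, then $\varphi$ acts on $\wh T$ as $\gamma$.
\end{corollary}
\begin{proof}
The automorphism $\gamma^{-1}\varphi$ of $\wh T$ commutes with $\wh G$.
\end{proof}

\subsection{The groupoid}\label{ssec:groupoid}

It is convenient to use one basepoint for each edge. Let $\Pi$ be the groupoid with object set $E$ in which every $\Pi(e,f)$ is a copy of $G$, and composition $\Pi(e,f)\times\Pi(f,e')\to\Pi(e,e')$ is multiplication. For a vertex $u$, let $\Pi_u$ be the connected subgroupoid with object set $E_u$ and
\[
\Pi_u(e,f)=\{g\in G\mid g\tilde f_u=\tilde e_u\}.
\]
Each $\Pi_u(e,e)$ is a copy of $G_u$. If $e$ has endpoints $u,u'$, then $\Pi_u(e,e)\cap\Pi_{u'}(e,e)=G_e$. By van Kampen's theorem for the associated graph of spaces, $\Pi$ is the amalgam of the groupoids $\Pi_u$ along the groups $G_e$. Replacing $G$ by $\wh G$ gives the profinite groupoid $\wh\Pi$.

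All automorphisms of groupoids are required to fix the objects. An automorphism $m$ of $\Pi$ restricts to automorphisms $m_e$ of $\Pi(e,e)=G$, all in the same outer class. This class is trivial exactly when $m$ has the form
\[
\iota_\gamma(p)=\gamma_e\,p\,\gamma_f^{-1}\qquad(p\in\Pi(e,f))
\]
for some family $\gamma=(\gamma_e)\in G^E$. The same holds for any connected groupoid, discrete or profinite.

Let $M^0$ be the group of automorphisms of $\Pi$ that preserve every $\Pi_u$. For $m\in M^0$ and $e\in E$, the rule $g\tilde f\mapsto m(g)\tilde f$, with $g\in\Pi(e,f)$, defines an $m_e$-equivariant automorphism of $T$. Hence
\begin{equation}\label{eq:fixes}
m_e\in\Aut(G,T)\quad\text{and}\quad m_e\text{ fixes }\tilde e.
\end{equation}
Conversely, suppose that $\alpha\in\Aut(G,T)$ acts trivially on $X$, say $\alpha\tilde e=g_e\tilde e$. Then $p\mapsto g_e^{-1}\alpha(p)g_f$ is an element of $M^0$. So $M^0$ surjects onto the subgroup $\Out^0(G,T)$ acting trivially on $X$. By \eqref{eq:fixes}, the kernel consists of the $\iota_\gamma$ with $\gamma\in\prod_eG_e$.

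Let $M_u$ be the group of automorphisms of $\Pi_u$ that fix the incident edge groups pointwise. Since $\Pi$ is an amalgam,
\[
M^1=\prod_uM_u
\]
is the subgroup of $M^0$ fixing all edge groups pointwise. Its image in $\Out(G)$ is $\Out^1(G,T)$. Define
\[
A_E=\prod_{e\in E}Z(G_e),\qquad A_u=\prod_{e\in E_u}C_{\Pi_u(e,e)}(G_e),
\]
where $Z$ denotes the centre and $C$ the centraliser. These groups are virtually polycyclic. There are exact sequences
\begin{equation}\label{eq:exact}
A_E\xrightarrow{\ \iota\ }M^1\to\Out^1(G,T)\to1,\qquad A_u\xrightarrow{\ \iota\ }M_u\to\Mc_u\to1.
\end{equation}
For surjectivity in the second one, take any automorphism of $\Pi_u$ representing a class in $\Mc_u$. It acts on each $G_e$ as conjugation by some $\delta_e\in\Pi_u(e,e)$, and we compose it with $\iota_\delta^{-1}$. Since $\iota(A_E)\leq\prod_u\iota(A_u)$, the map $M^1\to\prod_u\Mc_u$ descends to the restriction map of the introduction.

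\section{Proof of Theorem \ref{thm:gluing}}\label{sec:gluing}

\subsection{Auxiliary results}

We first show that $G$ has enough finite quotients to see all those of its vertex groups. The argument is the usual one for gluing finite covers.
\begin{lemma}\label{lmm:vertex}
The map $\wh G_u\to\wh G$ is injective for every vertex $u$. Hence the closure of $\Pi_u$ in $\wh\Pi$ is its profinite completion $\wh\Pi_u$.
\end{lemma}
\begin{proof}
Identify $G_u$ with $\Pi_u(e_0,e_0)$, and let $Q$ be a finite quotient of it. As $\Pi_u$ is connected, the left action of $G_u$ on $Q$ extends to an action of $\Pi_u$ on a family of sets $(Q_e)_{e\in E_u}$, each of size $|Q|$. By (P1) there is a finite quotient $R$ of $G$ such that $\ker(G_e\to R)$ acts trivially on $Q_e$ for all $e\in E_u$.

Let $\Pi$ act on the sets $Y_e=R\times Q$ by left multiplication on the first factor only. Let $\Pi_u$ act diagonally on the sets $Y'_e=R\times Q_e$. For $e\in E_u$, the group $G_e$ acts on both $Y_e$ and $Y_e'$ through its image in $R$, and this image acts freely. The two sets have equal size, so they are isomorphic $G_e$-sets.

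Transport the action of $\Pi_u$ from $(Y_e')$ to $(Y_e)$ along such isomorphisms, and keep the actions of the other vertex groupoids. These actions agree on the edge groups, so they define a new action of $\Pi$. The kernel of the resulting action of $G$ on the finite set $Y_{e_0}$ meets $G_u$ inside $\ker(G_u\to Q)$.
\end{proof}

The next lemma says that a discrete automorphism which is a profinite twist is already a discrete twist.
\begin{lemma}\label{lmm:twist}
Let $\Pi'\subseteq\Pi$ be a finitely generated subgroupoid with object set $E'$, and let $A\leq\prod_{e\in E'}\Pi'(e,e)$ be virtually polycyclic. Suppose that $m\in\Aut(\Pi')$ and $\gamma\in\wh A$ satisfy
\[
m(p)=\gamma_e\,p\,\gamma_f^{-1}\quad\text{in }\wh G,\qquad\text{for all }p\in\Pi'(e,f).
\]
Then there is $a\in A$ such that $m=\iota_a$ on $\Pi'$, and $a^{-1}\gamma$ lies in the closure of the kernel of $\iota\colon A\to\Aut(\Pi')$.
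\end{lemma}
\begin{proof}
Choose generators $p_i\in\Pi'(e_i,f_i)$ for $1\leqslant i\leqslant n$. Let $W$ be the lattice of $n$-tuples of integer $d\times d$ matrices, and let $b\in A$ act on it by $(w_i)\mapsto(b_{e_i}w_ib_{f_i}^{-1})$. Put $x=(p_i)$ and $y=(m(p_i))$. Applying the map $\wh G\to\Gl_d\wh\Z$ to the hypothesis gives $\gamma x=y$. The stabiliser of $x$ is the kernel of $\iota$, so Lemma \ref{lmm:orbit} finishes the proof.
\end{proof}

\begin{lemma}\label{lmm:edge}
If $m\in\wh{M^0}$ acts on $\wh\Pi$ as $\iota_\gamma$ for some $\gamma\in\wh G^E$, then $\gamma_e\in\overline G_e$ for every $e$.
\end{lemma}
\begin{proof}
By \eqref{eq:fixes} and continuity, the image $m_e$ of $m$ in the completion of $\Aut(G,T)$ fixes the edge $\tilde e$ of $\wh T$. It acts on $\wh G$ as conjugation by $\gamma_e$. By Corollary \ref{cor:inner}, $\gamma_e$ fixes $\tilde e$.
\end{proof}

\begin{lemma}\label{lmm:centraliser}
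Suppose that $G_u$ is virtually free or virtually polycyclic, and let $e\in E_u$. Then the centraliser of $G_e$ in $\wh G_u$ is the closure of its centraliser in $G_u$.
\end{lemma}
\begin{proof}
The polycyclic case is (P3). If $G_u$ is virtually free, then $G_e$ is infinite and virtually cyclic. Choose $c\in G_e$ of infinite order. The commensurator $P$ of $\langle c\rangle$ in $G_u$ is virtually cyclic, and contains both $G_e$ and $C_{G_u}(c)$. All finite-index subgroups of $G_u$ are conjugacy separable \cite{Dyer}, so the centraliser of $c$ in $\wh G_u$ is $\overline{C_{G_u}(c)}$ by \cite[Proposition 3.2]{Min}. The centraliser of $G_e$ therefore lies in $\overline P=\wh P$, and we apply (P3) to $P$.
\end{proof}

\subsection{Assembling the kernel}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Let $L_u\leq M_u$ be the preimage of $\Lambda_u$, and put $L=\prod_uL_u$. The sequences \eqref{eq:exact} give exact sequences
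\begin{equation}\label{eq:exacthat}
\wh A_E\xrightarrow{\ \iota\ }\wh L\to\wh\Lambda\to1,\qquad\wh A_u\xrightarrow{\ \iota\ }\wh L_u\to\wh\Lambda_u\to1.
\end{equation}
Define
\[
K_u=\ker\big(\wh L_u\to\Aut(\wh\Pi_u)\big),\qquad K=\prod_uK_u\leq\wh L.
\]
By Lemma \ref{lmm:vertex} the $\wh\Pi_u$ are subgroupoids of $\wh\Pi$. They generate it topologically, and $(m_u)\in\wh L$ acts on $\wh\Pi_u$ as $m_u$. So $K$ is the kernel of the action of $\wh L$ on $\wh\Pi$.

\step{1}{The group $K$ maps isomorphically onto $\CK(\Lambda)$.}

The image of $K$ lies in $\CK(\Lambda)$. Conversely, take $k\in\CK(\Lambda)$ and lift it to $m\in\wh L$. Then $m$ acts on $\wh\Pi$ as some $\iota_\gamma$, and Lemma \ref{lmm:edge} gives $\gamma_e\in\wh G_e$. Since $m$ fixes $G_e$ pointwise, $\gamma_e$ is central in $\wh G_e$. By (P3), $\gamma\in\wh A_E$. Thus $\iota(\gamma)^{-1}m$ is a lift of $k$ lying in $K$.

By \eqref{eq:exacthat}, the kernel of $K\to\wh\Lambda$ is $K\cap\iota(\wh A_E)$. Suppose that $\gamma\in\wh A_E$ acts trivially on $\wh\Pi$. Apply Lemma \ref{lmm:twist} with $\Pi'=\Pi$ and $m$ the identity. It shows that $\gamma$ lies in the closure of $\ker(A_E\to L)$, so $\iota(\gamma)=1$ in $\wh L$.

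\step{2}{The group $K_u$ embeds in $\CK(\Lambda_u)$.}

Elements of $K_u$ act trivially on $\wh G_u$, so the image $D_u$ of $K_u$ in $\wh\Lambda_u$ is a closed subgroup of $\CK(\Lambda_u)$. The kernel of $K_u\to D_u$ is $K_u\cap\iota(\wh A_u)$. It is trivial by the argument just given, now with $\Pi'=\Pi_u$ and $A=A_u$. Together with Step 1, this shows that restriction maps $\CK(\Lambda)$ isomorphically onto $\prod_uD_u$.

\step{3}{If $\Lambda_u$ is finite, then $K_u$ is trivial.}

By \eqref{eq:exacthat}, any $k\in K_u$ can be written as $k=m^{-1}\iota(\gamma)$ with $m\in L_u$ and $\gamma\in\wh A_u$. Then $m$ acts on $\wh\Pi_u$ as $\iota_\gamma$. By Lemma \ref{lmm:twist} we have $m\in\iota(A_u)$. Hence $k\in K_u\cap\iota(\wh A_u)$, which is trivial by Step 2.

\step{4}{If $G_u$ is virtually free or virtually polycyclic, then $D_u=\CK(\Lambda_u)$.}

Take $k\in\CK(\Lambda_u)$ and lift it to $m\in\wh L_u$. Then $m$ acts on $\wh\Pi_u$ as $\iota_\gamma$, for some $\gamma_e\in\wh\Pi_u(e,e)$. Since $m$ fixes $G_e$ pointwise, $\gamma_e$ centralises $G_e$. By Lemma \ref{lmm:centraliser}, $\gamma\in\wh A_u$. So $\iota(\gamma)^{-1}m$ is a lift of $k$ lying in $K_u$.
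\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subgroups}]
Let $\mathcal T$ be the kernel of the restriction map on $\Out^1(G,T)$. It is a quotient of $\prod_uA_u$, so it is virtually polycyclic. Theorem \ref{thm:gluing} with all $\Lambda_u$ trivial shows that $\wh{\mathcal T}\to\Out(\wh G)$ is injective.

Let $k\in\CK(\Delta)$. Theorem \ref{thm:gluing} with $\Lambda_u=\Mc_u$ shows that the image of $k$ in $\wh{\Delta'}$ is trivial in every $\Out(\wh G_u)$. By hypothesis this image is trivial, so $k$ comes from the completion of $\Delta\cap\mathcal T$. By (P1) that completion embeds in $\wh{\mathcal T}$, and hence in $\Out(\wh G)$. Therefore $k=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:jsj}}\label{sec:jsj}

\subsection{Passing to the whole automorphism group}

Passing to a finite-index subgroup can shrink the congruence kernel. We check that this does not happen for $\Out^1(G,T)$.
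\begin{proposition}\label{prop:index}
Let $G\leq\Gl_d\Z$ act admissibly on $T$, and suppose that $\Out^1(G,T)$ has finite index in $\Out(G,T)$. Then
\[
\CK(\Aut(G,T))\cong\CK(\Out(G,T))=\CK(\Out^1(G,T)).
\]
\end{proposition}
\begin{proof}
Let $k\in\CK(\Out(G,T))$. For the equality we must show that $k$ lies in the closure of $\Out^1(G,T)$.

By Corollary \ref{cor:inner}, a lift of $k$ acts on $\wh T$ as an element of $\wh G$, so $k$ acts trivially on $X$. Hence $k$ lies in the closure of $\Out^0(G,T)$, and it lifts to some $m\in\wh{M^0}$. By Lemma \ref{lmm:edge}, $m$ acts on each $\wh G_e$ as an inner automorphism.

Let $M'\leq M^0$ be the preimage of $\Out^1(G,T)$. It equals $M^1\cdot\iota(\prod_eG_e)$, so it consists of the elements of $M^0$ that act on every $G_e$ by an inner automorphism. It has finite index, so we can write $m=m_0m'$ with $m_0\in M^0$ and $m'\in\overline{M'}$. Both $m$ and $m'$ are inner on each $\wh G_e$, hence so is $m_0$. Lemma \ref{lmm:twist} with $\Pi'=A=G_e$ shows that $m_0$ is inner on $G_e$. Thus $m_0\in M'$, as required.

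The map $\CK(\Aut(G,T))\to\CK(\Out(G,T))$ is onto, since a lift can be corrected by an element of $\wh G$. Its kernel is the image of $Z(\wh G)$ in the completion of $\Aut(G,T)$. By Lemma \ref{lmm:rigid}, any $\gamma\in Z(\wh G)$ acts trivially on $\wh T$, so it lies in $\wh G_e$. Apply Lemma \ref{lmm:twist} with $\Pi'=\Pi(e,e)=G$, with $A=G_e$, and with $m$ the identity. It shows that $\gamma\in\overline{Z(G)}$, so the image of $\gamma$ is trivial.
\end{proof}

\subsection{The JSJ decomposition}

Let $G$ be one-ended and hyperbolic relative to virtually polycyclic subgroups. We may discard the peripheral subgroups that are virtually cyclic. The remaining ones, with their conjugates, are the maximal virtually polycyclic subgroups which are not virtually cyclic, so $\Aut(G)$ permutes them. We use the following results of Guirardel and Levitt \cite[Sections 3.3 and 4]{GL} about the canonical JSJ tree $T$.
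\begin{itemize}
\item[(J1)] The tree $T$ is minimal, cocompact and invariant under $\Aut(G)$. Its edge stabilisers are infinite. Each edge joins a vertex whose stabiliser is a maximal virtually polycyclic subgroup (virtually cyclic or \emph{parabolic}) to a vertex whose stabiliser contains a non-abelian free group.
\item[(J2)] A vertex $u$ of the second kind is either \emph{rigid}, in which case $\Mc_u$ is finite, or of \emph{surface type}. In the latter case $G_u$ maps with finite kernel onto the fundamental group of a compact hyperbolic 2-orbifold, which has non-empty boundary if $T$ has an edge.
\item[(J3)] The subgroup $\Out^1(G,T)$ has finite index in $\Out(G)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:jsj}]
In a relatively hyperbolic group, an infinite subgroup which is parabolic or virtually cyclic has its centraliser inside the unique maximal such subgroup containing it. Together with (J1), this shows that the action on $T$ is admissible and that $\Aut(G,T)=\Aut(G)$. By (J3) and Proposition \ref{prop:index},
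\[
\CK(\Aut(G))\cong\CK(\Out(G))=\CK(\Out^1(G,T)).
\]
Apply Theorem \ref{thm:gluing} with $\Lambda_u=\Mc_u$. If $u$ is rigid or virtually cyclic, then $\Mc_u$ is finite, so $D_u=1$. If $u$ is of surface type then $G_u$ is virtually free, and if $u$ is parabolic then $G_u$ is virtually polycyclic. In both of these cases $D_u=\CK(\Mc_u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubulated}]
If $T$ has an edge, the first assertion is Theorem \ref{thm:jsj}, since there are no parabolic vertices. If $G$ is a closed surface group, it is a tautology. Otherwise $G$ is rigid and $\Out(G)$ is finite, and we need $\Out(G)\to\Out(\wh G)$ to be injective. An automorphism which is inner on $\wh G$ preserves every conjugacy class of $G$, because $G$ is conjugacy separable \cite{MZ}. Such an automorphism is inner by \cite{MO}. The second assertion follows from \cite{DDH,Asa,Bog}.
\end{proof}

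\begin{proof}[Proof of Corollary \ref{cor:toral}]
Let $u$ be an abelian vertex of corank $r$, and let $P$ be the smallest direct summand of $G_u$ containing the incident edge groups. Then $\Mc_u$ is the group of automorphisms of $G_u=P\oplus\Z^r$ fixing $P$ pointwise, which is $\Hom(\Z^r,P)\rtimes\Gl_r\Z$. Its completion is $\Hom(\Z^r,\wh P)\rtimes\wh{\Gl_r\Z}$, so
\[
\CK(\Mc_u)=\ker\big(\wh{\Gl_r\Z}\to\Gl_r\wh\Z\big).
\]
This is trivial for $r\neq2$ \cite{BLS,Men}, and is $\wh F_\omega$ for $r=2$ \cite{Mel}.
\end{proof}

\section{Example application: extensions of a centraliser}\label{sec:example}

For $r\geqslant1$, glue a one-holed torus to an $(r+1)$-dimensional torus by attaching its boundary along a coordinate circle. The fundamental group is
\[
G_r=\langle a,b\rangle*_{[a,b]=z_0}\big(\Z z_0\oplus\dots\oplus\Z z_r\big).
\]
This is a one-ended limit group, and the displayed amalgam is its JSJ decomposition. There is a surface vertex $v$ and an abelian vertex $w$ of corank $r$, with
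\[
\Mc_v\cong\textnormal{SL}_2\Z,\qquad\Mc_w\cong\Z^r\rtimes\Gl_r\Z.
\]
The group $\Mc_v$ acts on the free group $\langle a,b\rangle$, and has CSP by Asada's theorem \cite{Asa}. Corollary \ref{cor:toral} therefore gives
\[
\CK(\Out(G_r))\cong\begin{cases}\wh F_\omega&\text{if }r=2,\\1&\text{otherwise.}\end{cases}
\]
For $r=2$, both vertices contribute a copy of $\textnormal{SL}_2\Z$ to the quotient $\Mc_v\times\Mc_w$ of $\Out^1(G_2,T)$. Every finite-index subgroup of the first copy pulls back to a congruence subgroup. For the second copy only the classical congruence subgroups do, although $G_2$ has many non-abelian finite quotients on which it acts.

\end{document}
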